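\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=30mm,left=23mm,right=23mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\tri}{\int_{\triangle}}
\title{\Large\textbf{SHARPER TUR\'AN DENSITIES FOR DAISIES AND HYPERCUBES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ellis, Ivan and Leader showed that the Tur\'an density of the $r$-daisy tends to a limit of at least $0.288\ldots$ as $r\to\infty$, and Feng has raised this to $0.380166\ldots$. We prove that the limit exceeds $0.380959$, by a construction over the $5$-adic integers, and that it is at most $0.475$.

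For the general $(r,s,t)$-daisy, we show that de Caen's bound for complete $s$-graphs gives the correct distance of the limiting density from $1$, up to a factor $O(s^2\log s)$, uniformly in $t\ge 2s$. The same method gives a set of vertices of the hypercube, of density $O(d^22^{-d})$, that meets every $d$-dimensional subcube. This is optimal up to a polynomial factor, and answers a question of Ellis, Ivan and Leader.

({\em MSC class:} 05D05.)
\end{abstract}

\section{Introduction}
Let $[n]=\{1,\ldots,n\}$, and let $X^{(r)}$ be the family of $r$-subsets of a set $X$. Given disjoint sets $S$ and $T$ of sizes $r-s$ and $t$, the family
$$\{S\cup X:\ X\in T^{(s)}\}$$
is an {\em $(r,s,t)$-daisy} with {\em stem} $S$, denoted by $\D_r(s,t)$. The {\em $r$-daisy} is $\D_r=\D_r(2,4)$. The {\em Tur\'an density} $\pi(\mathcal H)$ of an $r$-graph $\mathcal H$ is the limit, as $n\to\infty$, of the greatest density of an $\mathcal H$-free subfamily of $[n]^{(r)}$. Standard averaging shows that this greatest density is non-increasing in $n$, and that $\pi(\D_r(s,t))$ is non-increasing in $r$.

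Bollob\'as, Leader and Malvenuto \cite{blm}, and independently Bukh, conjectured that $\pi(\D_r)\to0$. Put $\beta_q=\prod_{k\ge1}(1-q^{-k})$. Ellis, Ivan and Leader \cite{eil} refuted the conjecture: they used the bases of $\FF_2^r$ to show that $\lim\pi(\D_r)\ge\beta_2=0.288\ldots$. Feng \cite{feng} has since obtained the bound $\beta_5/2=0.380166\ldots$ from the bases of $\FF_5^r$ with determinant $\pm1$. He also proved that no symmetric set of nonzero determinant values, over any finite field, does better for uniformly random vectors. Our first result goes past this barrier.

\begin{theorem}\label{thm:lower}
We have
$$\lim_{r\to\infty}\pi(\D_r)\ \ge\ \frac{\beta_5}{2}\sum_{H}\frac1{|\Aut(H\oplus H)|}\ >\ 0.380959,$$
where $H$ runs over the isomorphism classes of finite abelian $5$-groups.
\end{theorem}

The trivial group contributes Feng's constant, and the other terms come from sets whose vectors are dependent modulo $5$. The numerical gain is small, so one would like to know how much room is left. The best upper bound that we know of in the literature comes from the flag algebra estimate $\pi(\D_3)\le0.5041$ of Falgas-Ravry and Vaughan \cite{fv}. Since $\pi(\D_3)\ge1/2$ (see \cite{blm}), no argument about $\D_3$ alone can go below $1/2$. We do so by playing the links of a daisy-free family against the links of its family of complements.

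\begin{theorem}\label{thm:upper}
We have $\pi(\D_r)\le0.475+O(1/r)$.
\end{theorem}

We have not been able to determine the limit exactly. For larger daisies we can come close to the truth throughout the range of parameters. Write
$$\tau(s,t)=1-\lim_{r\to\infty}\pi(\D_r(s,t)).$$
By the monotonicity above, $\tau(s,t)$ is the supremum, over $n$ and $r$, of the least density of a subfamily of $[n]^{(r)}$ that meets every $(r,s,t)$-daisy. Replacing each set by its complement gives $\tau(s,t)=\tau(t-s,t)$, so we may assume that $s\le t/2$.

The daisy $\D_s(s,t)$ is the complete $s$-graph $K_t^{(s)}$, and de Caen \cite{caen} proved that $\pi(K_t^{(s)})\le1-1/\binom{t-1}{s-1}$. Hence $\tau(s,t)\ge1/\binom{t-1}{s-1}$. In the other direction, it is shown in \cite{eil} that $\tau(2,t)=(1+o(1))/t$, and that $\tau(k,8k+1)=O(2^{-k})$ for even $k$. Peji\'c \cite{pejic} recently proved that $\tau(s,t)=O_s(t^{1-s})$. These upper bounds exceed de Caen's bound by a factor that is exponential in $s$. We make this factor polynomial. (Throughout, $\log$ is to base $2$, and implied constants are absolute unless indicated.)

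\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, whenever $2\le s\le t/2$,
$$1\ \le\ \binom{t-1}{s-1}\,\tau(s,t)\ \le\ Cs^2\min\{\log s,\ \log(t/s)\}.$$
\end{theorem}

For example, $\tau(k,2k)$ lies between $2/\binom{2k}{k}$ and $O(k^2)/\binom{2k}{k}$. So adding an arbitrarily large stem to a complete $s$-graph changes the quantity $1-\pi$ by only a polynomial factor in $s$.

\vspace{0.5cm}

Daisies are the layers of subcubes, and we turn next to the hypercube $Q_n$. Let $\gamma_d$ be the limit, as $n\to\infty$, of the least density of a set of vertices of $Q_n$ that meets every $d$-dimensional subcube. Alon, Krech and Szab\'o \cite{aks} proved that
$$\frac{\log(d+2)}{2^{d+2}}\le\gamma_d\le\frac1{d+1}.$$
Ellis, Ivan and Leader \cite{eil} showed that $\gamma_d=O(2^{-d/8})$, and Alon \cite{alon} improved this to $2^{-d/2+o(d)}$. It is asked in \cite{eil} whether $\log(1/\gamma_d)/d$ converges, and to what. The answer is that the lower bound has the right exponent.

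\begin{theorem}\label{thm:cube}
For every $d\ge1$ we have $\gamma_d\le40d^2\,2^{-d}$. In particular, $\log(1/\gamma_d)/d\to1$.
\end{theorem}

Define $\rho_d$ in the same way, for sets of edges that contain an edge of every $d$-dimensional subcube. Averaging gives $\rho_d\ge1/(d2^{d-1})$, and an exponential upper bound is given in \cite{eil}. Here too we find the exponent.

\begin{theorem}\label{thm:edges}
For every $d\ge1$ we have $\rho_d\le80d\,2^{-d}$. In particular, $\log(1/\rho_d)/d\to1$.
\end{theorem}

The last three theorems rest on one idea. A random family of the desired density would meet nearly every daisy or subcube, but there are too many of these for a union bound. We use linear algebra to colour the sets with a number of colours that does not depend on $n$ or $r$. Each daisy or subcube either contains one of a few exceptional sets or is almost rainbow, so we can choose {\em colours} at random instead.

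The labelling by vectors is from \cite{eil}, and the use of spanning sets alongside independent sets is from \cite{pejic}. Our colouring is a higher-dimensional form of a map used by Pikhurko, Yang and Zhu \cite{pyz} for $r$-graphs on $r+1$ vertices. Random choice on a template of bounded size is familiar from work on Tur\'an systems, such as \cite{fr}, and is applied in \cite{pejic} to hypergraph products.\footnote{The preprint \cite{pejic} also appears under the title {\em On Tur\'an problems for hypercubes, daisies and hypergraph products}. We have been able to consult only the version cited, whose stated results do not concern $\gamma_d$ or $\rho_d$. We therefore cannot exclude an overlap between the other version and Theorems \ref{thm:cube} and \ref{thm:edges}.}

\section{Bounds for daisies}
This section contains the proofs of Theorems \ref{thm:lower}, \ref{thm:upper} and \ref{thm:general}, in that order.

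For Theorem \ref{thm:lower}, observe that exchanging one column of a matrix changes its corank by at most $1$. So no daisy can consist of a mixture of sets of corank $0$ and sets of corank $2$, and we may use Feng's rule on each kind separately. (The iterated construction for $r=3$ in \cite{blm} exploits a similar gap.) The $5$-adic integers $\ZZ_5$ let us do this at all levels at once.

\begin{proof}[Proof of Theorem \ref{thm:lower}.]
Fix $n\ge r\ge2$, and choose $v_1,\ldots,v_n\in\ZZ_5^r$ independently according to Haar measure. For $A\subset[n]$, let $G(A)$ be the quotient of $\ZZ_5^r$ by the submodule generated by the $v_i$ with $i\in A$. If $|A|=r$, the determinant $\det A$ of these vectors is defined up to sign. If moreover $G(A)$ is finite, then $\det A/|G(A)|$ is a unit of $\ZZ_5$. Let $\mathcal F$ consist of the $r$-sets $A$ such that
$$G(A)\cong H\oplus H\ \text{ for some finite } H,\qquad\text{and}\qquad \frac{\det A}{|G(A)|}\equiv\pm1\pmod 5.$$

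We first show that if $A,B\in\mathcal F$ and $|A\cap B|=r-1$, then $G(A)\cong G(B)$. For a finitely generated $\ZZ_5$-module $N$ and $j\ge0$, put $n_j(N)=\dim_{\FF_5}(5^jN/5^{j+1}N)$. These numbers determine $N$. Let $U$ be a cyclic submodule of $N$, and let $N'=N/U$. The kernel of the natural surjection
$$5^jN/5^{j+1}N\to5^jN'/5^{j+1}N'$$
is the image of the cyclic module $5^jN\cap U$. Hence $n_j(N')$ is $n_j(N)$ or $n_j(N)-1$. Both $G(A)$ and $G(B)$ are quotients of $G(A\cap B)$ by cyclic submodules, so $n_j(G(A))$ and $n_j(G(B))$ differ by at most $1$. Both are even, so they are equal, as required.

Suppose now that $\mathcal F$ contains an $r$-daisy, with stem $S$ and $T=\{1,2,3,4\}$, say. We can move between any two of its six sets by exchanging one element at a time, so their six groups have the same order $5^k$. Let $p_{ij}$ be the determinant whose columns are the vectors of $S$, in a fixed order, followed by $v_i$ and $v_j$. As in \cite{feng}, we use the Grassmann--Pl\"ucker identity
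$$p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0.$$
Dividing by $5^{2k}$ and reducing modulo $5$ gives $\pm1\pm1\pm1\equiv0\pmod5$, which is impossible. So $\mathcal F$ is always $\D_r$-free.

To find its density, fix an $r$-set $A$ and a finite abelian $5$-group $G$. The following calculation is due to Friedman and Washington \cite{fw}. The number of surjective homomorphisms $\ZZ_5^r\to G$ is $(1-o(1))|G|^r$ as $r\to\infty$. So there are $(1-o(1))|G|^r/|\Aut G|$ submodules $\Lambda$ with $\ZZ_5^r/\Lambda\cong G$. The vectors of $A$ all lie in a given such $\Lambda$ with probability $|G|^{-r}$. Given this, they generate $\Lambda\cong\ZZ_5^r$ with probability $\prod_{k=1}^r(1-5^{-k})$. Therefore
$$\mathbb P(G(A)\cong G)\to\frac{\beta_5}{|\Aut G|}\qquad\text{as } r\to\infty.$$
Multiplying one vector by $2$ preserves both the measure and $G(A)$, and it interchanges the residues $\pm1$ and $\pm2$. So, given that $G(A)\cong H\oplus H$, the set $A$ lies in $\mathcal F$ with probability $1/2$. The expected density of $\mathcal F$ does not depend on $n$, so it is a lower bound for $\pi(\D_r)$. Fatou's lemma now gives the first inequality of the theorem.

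For the second, keep only the cyclic groups $H$. We have $|\mathrm{GL}_2(\ZZ/5^k\ZZ)|=480\cdot625^{k-1}$ for $k\ge1$, and $\beta_5=0.7603327\ldots$. So these terms contribute
\[\frac{\beta_5}{2}\left(1+\frac1{480}\cdot\frac{625}{624}\right)=0.3809596\ldots.\qedhere\]
\end{proof}

Theorem \ref{thm:upper} will follow from an inequality for $K_4$-free graphs. We give the vertex set of a graph the uniform probability measure, and until the end of the next proof $|Z|$ denotes the measure of a set $Z$. Let $N(u)$ be the neighbourhood of a vertex $u$, and put $d(u)=|N(u)|$. Let $\Delta(u)$ be the probability that $uvw$ is a triangle, for independent random vertices $v$ and $w$.

\begin{lemma}\label{lem:graph}
Every $K_4$-free graph satisfies $\EE\,[\,d+4\Delta-4d^3\,]\le0.475$.
\end{lemma}

Mantel's theorem alone gives the bound $1/2$. To come close to that, most vertices would need degree about $1/2$ and a nearly complete bipartite neighbourhood. But then a typical triangle lies in a nearly isolated tripartite piece of measure about $3/4$, and the remaining vertices have small degree. The proof makes this quantitative.

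\begin{proof}
Each neighbourhood is triangle-free, so $m(u)=d(u)^2/2-\Delta(u)$ is non-negative. With $\phi(d)=(d-\frac12)^2(d+\frac12)$ we have
$$d+4\Delta-4d^3=\tfrac12-4\phi(d)-4m.$$
Put $P=\EE\,\phi(d)$ and $M=\EE\,m$. We must show that $P+M\ge1/160$, so suppose that $P+M<1/160$.

Write $\tri F$ for the expectation of $F(u,v,w)\mathbf 1_{\{uvw\text{ is a triangle}\}}$ over independent random vertices $u,v,w$. Put
$$c(v,w)=|N(v)\cap N(w)|,\qquad b(u;v,w)=|N(u)\setminus(N(v)\cup N(w))|.$$
If $uvw$ is a triangle, then no vertex is adjacent to all three of its vertices, so $b(u;v,w)=d(u)-c(u,v)-c(u,w)$. For fixed $u$ with $d=d(u)>0$, the Cauchy--Schwarz inequality gives
\begin{align}
\EE_{v,w}\big[b(u;v,w)\mathbf 1_{\{uvw\text{ is a triangle}\}}\big]&=d\Delta-2\,\EE_v\big[c(u,v)^2\mathbf 1_{\{v\in N(u)\}}\big]\nonumber\\
&\le d\Delta-\frac{2\Delta^2}{d}=\frac{2\Delta}{d}\,m\le dm.\label{eq:paw}
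\end{align}

Given a triangle $uvw$, let $Z$ be the set of vertices with no neighbour in it, and let $z=|Z|$. Let $z_1$ be the measure of the set of vertices with exactly one neighbour in it. Thus $z_1=b(u;v,w)+b(v;w,u)+b(w;u,v)$, and
\begin{equation}\label{eq:size}
z+\tfrac12z_1=1-\tfrac12\big(d(u)+d(v)+d(w)\big).
\end{equation}
We bound the degrees in $Z$ by sorting the neighbours of each vertex of $Z$ according to whether they have $0$, $1$ or $2$ neighbours in the triangle. Using Tur\'an's theorem inside $Z$, we get
$$\EE\,[d\,\mathbf 1_Z]\le\tfrac23z^2+zz_1+\sum\EE_y\big[b(y;v,w)\mathbf 1_{\{y\in N(v)\cap N(w)\}}\big],$$
where the sum is over the three edges of the triangle. When we apply $\tri$, each of these three terms becomes $\tri c(v,w)\,b(u;v,w)$, as one sees by interchanging $u$ and $y$.

For all $d\ge0$ we have
$$4\phi(d)-\big(\tfrac5{12}-d\big)=4\big(d-\tfrac13\big)^2\big(d+\tfrac16\big)+\tfrac1{108}>0,$$
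so every triangle satisfies $4P\ge\frac5{12}z-\EE\,[d\,\mathbf 1_Z]$. Let $\psi(z)=\frac5{12}z-\frac23z^2$ and $h(d)=\psi(1-\frac32d)$. The function $\psi$ is concave, and $\psi'\le\frac5{12}$ on $[0,\infty)$. So (\ref{eq:size}) gives
$$\psi(z)\ge\tfrac13\big(h(d(u))+h(d(v))+h(d(w))\big)-\tfrac5{24}z_1.$$
Combining these estimates and using symmetry, we obtain
$$4P\,\EE\Delta\ \ge\ \tri\Big(h(d(u))-\big(\tfrac58+3z+3c(v,w)\big)\,b(u;v,w)\Big).$$
The sets $Z$, $N(v)\cap N(w)$ and $N(u)$ are disjoint, so $z+c(v,w)\le1-d(u)$. Hence, by (\ref{eq:paw}),
$$4P\,\EE\Delta\ \ge\ \EE\big[\Delta\,h(d)-\big(\tfrac{29}8-3d\big)dm\big].$$

Now put $x=d-\frac12$, so that $h(d)=\frac1{16}-\frac18x-\frac32x^2$. We use $\Delta\le d^2/2$ on the left and $\Delta=d^2/2-m$ on the right. This gives
\begin{equation}\label{eq:key}
\EE\big[\tfrac12d^2(h(d)-4P)\big]\le\EE\big[\big(\tfrac98+\tfrac12x-\tfrac92x^2\big)m\big]\le\tfrac{41}{36}M.
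\end{equation}
On the other hand, expanding in $x$,
$$\tfrac12d^2(h(d)-4P)+\tfrac58\phi(d)=\tfrac1{128}-\tfrac12P+\big(\tfrac1{64}-2P\big)x+\big(\tfrac{13}{32}-2P-\tfrac3{16}x-\tfrac34x^2\big)x^2.$$
Since $|x|\le\frac12$ and $P<\frac1{160}$, the last bracket is at least $\frac9{80}$, and $0\le\frac1{64}-2P\le\frac1{64}$. So the right-hand side is at least
$$\tfrac1{128}-\tfrac12P-\tfrac{20}{9}\cdot\tfrac1{64^2}>0.0072-\tfrac12P.$$
Taking expectations and using (\ref{eq:key}), we find that $0.0072<\frac98P+\frac{41}{36}M\le\frac{41}{36}\cdot\frac1{160}$. This is a contradiction, since $41/5760=0.0071\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}.]
Let $\mathcal F\subset[n]^{(r)}$ be $\D_r$-free, with density $\rho$ and with $n\ge2r$. Let $a$ be the probability that three distinct random $r$-sets containing a random $(r-1)$-set all lie in $\mathcal F$. Let $a'$ be the probability that three distinct random $r$-subsets of a random $(r+1)$-set all lie in $\mathcal F$.

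For an $(r-2)$-set $S$, join $u,v\notin S$ if $S\cup\{u,v\}\in\mathcal F$. This graph is $K_4$-free. Averaged over $S$, the quantities $\EE\,d$, $\EE\,d^3$ and $\EE\,\Delta$ equal $\rho$, $a$ and $a'$ respectively, up to errors of $O(1/r)$ from coinciding vertices. So Lemma \ref{lem:graph} gives
$$\rho+4a'-4a\le0.475+O(1/r).$$

For an $(r+2)$-set $W$, join $u,v\in W$ if $W\setminus\{u,v\}\in\mathcal F$. This graph is also $K_4$-free, because a $K_4$ with vertex set $T$ gives a daisy with stem $W\setminus T$. Now a star with three edges corresponds to three subsets of an $(r+1)$-set, and a triangle corresponds to three supersets of an $(r-1)$-set. So averaging over $W$ gives
$$\rho+4a-4a'\le0.475+O(1/r).$$
Adding the two inequalities completes the proof.
\end{proof}

We now set up the colouring used in all the remaining proofs. Let $V$ be a finite vector space over $\FF_2$ with a distinguished subspace $E$, and choose $v_1,\ldots,v_n\in V$ independently and uniformly. For $A\subset[n]$, let $\spn A$ be the span of the $v_i$ with $i\in A$. The {\em colour} of $A$ is the subspace
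$$K(A)=\spn A\cap E.$$
We call $A$ {\em good} if $\dim\spn A=|A|$ and $\spn A+E=V$, and {\em bad} otherwise. A good set has $\dim K(A)=|A|-\dim(V/E)$. Union bounds over the possible linear relations, and over the hyperplanes containing $E$, show that
\begin{equation}\label{eq:bad}
\mathbb P(A\text{ is bad})\le2^{|A|-\dim V}+2^{\dim(V/E)-|A|}.
\end{equation}
We shall pick colours by means of the following standard fact.

\begin{lemma}\label{lem:hit}
Let $\Omega$ be a finite set carrying non-negative weights of total at most $1$. Given at most $R$ subsets of $\Omega$, each of size at least $N$, there is a set of weight at most $2\ln(2R)/N$ that meets them all.
\end{lemma}
\begin{proof}
Put $p=\ln(2R)/N$. If $p\ge1$, take $\Omega$. Otherwise select each point independently with probability $p$. The selected set meets all the given sets with probability at least $1-Re^{-pN}=1/2$. Conditional on this, its expected weight is at most $2p$.
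\end{proof}

The next lemma is where the smallness of the field matters. It uses Plotkin's averaging argument \cite{plotkin}, whose relevance to daisies was noticed by Alon \cite{alon}.

\begin{lemma}\label{lem:rainbow}
Let $s\ge18$ and $t-s\ge18$, and let $\dim V=r+m$ and $\dim E=2m$. If every member of an $(r,s,t)$-daisy is good, then its members receive at least $\frac45\binom ts$ different colours.
\end{lemma}
\begin{proof}
Let the daisy be $\{S\cup X:X\in T^{(s)}\}$, and identify vectors of $\FF_2^T$ with subsets of $T$. Consider the linear codes
\begin{align*}
\mathcal C&=\Big\{c\subset T:\ \sum_{i\in c}v_i\in\spn S\Big\},\\
\mathcal C'&=\big\{(f(v_i))_{i\in T}:\ f\in V^*\text{ vanishes on }\spn S+E\big\}.
\end{align*}
Since the vectors of each $S\cup X$ are independent, every nonzero word of $\mathcal C$ has more than $s$ elements. Since each $S\cup X$ spans $V$ modulo $E$, every nonzero $f$ as above gives a word with more than $t-s$ elements.

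Suppose that $K(S\cup X)=K(S\cup Y)=K$, where $|X\setminus Y|=k\ge1$, and put $I=X\cap Y$. Let $\alpha$ be the dimension of $\{c\in\mathcal C:c\subset X\cup Y\}$, and let $\alpha'$ be the dimension of $\{c\in\mathcal C':c\cap I=\emptyset\}$. Then $\dim\spn{S\cup X\cup Y}=r+k-\alpha$, so
$$\dim\big(\spn{S\cup X}\cap\spn{S\cup Y}\big)=r-k+\alpha.$$
Also $\spn{S\cup I}$ has dimension $r-k$, and $\spn{S\cup I}+E$ has dimension $r+m-\alpha'$. Hence $K(S\cup I)$, which equals $\spn{S\cup I}\cap K$, has dimension $m-k+\alpha'$. As $\dim K=m$, it follows that
$$\dim\big(\spn{S\cup I}+K\big)=r-\alpha'.$$
The second displayed space lies inside the first, so $k\le\alpha+\alpha'$.

In either of the two subcodes, each nonzero word has at least $k+1$ elements in the symmetric difference of $X$ and $Y$, which has size $2k$. Each element lies in at most half of the words. Thus $(k+1)(2^\alpha-1)\le k2^\alpha$, that is, $2^\alpha\le k+1$. Likewise $2^{\alpha'}\le k+1$. Therefore $k\le2\lfloor\log(k+1)\rfloor$, which forces $k\le4$. Since $\alpha+\alpha'\ge1$, one of the following holds:
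\begin{itemize}
\item[(i)] some nonzero $c\in\mathcal C$ has $|c\setminus X|\le4$;
\item[(ii)] some nonzero $c\in\mathcal C'$ has $|c\cap X|\le4$.
\end{itemize}

We claim that (i) holds for at most a tenth of the sets $X$. For nonzero $c\in\mathcal C$, let $B_j(c)=\{X\in T^{(s)}:|c\setminus X|\le j\}$. If $X\in B_j(c)$ then $|X\setminus c|\le j-1$, because $|c|>s$. So each member of $B_5(c)$ is within Hamming distance $9$ of $c$. Distinct words are at distance more than $18$, so the families $B_5(c)$ are disjoint.

Given $X\in B_4(c)$, exchange an element of $X\cap c$ for an element of $T\setminus(X\cup c)$. This can be done in at least $(s-3)(t-s-4)\ge210$ ways. The result lies in $B_5(c)$, and each member of $B_5(c)$ arises in at most $5\cdot4=20$ ways. So $|B_4(c)|\le|B_5(c)|/10$, and the claim follows.

The same argument, applied to $\mathcal C'$ and the $(t-s)$-sets $T\setminus X$, shows that (ii) holds for at most a tenth of the sets $X$. For every other $X$, the colour of $S\cup X$ occurs just once in the daisy.
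\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}.]
The lower bound is de Caen's. For the upper bound, suppose first that $18\le s\le t/2$. Put $N=\binom ts$ and $m=\lceil\log N\rceil$, so that $s\le m\le t$. Let $n\ge r\ge m$, and take $\dim V=r+m$ and $\dim E=2m$. By (\ref{eq:bad}), we can fix the vectors so that the bad $r$-sets have density at most $2^{1-m}\le2/N$.

Consider a daisy $\{S\cup X:X\in T^{(s)}\}$ whose members are all good, and define the linear map
$$L:\FF_2^T\times E\to V/\spn S,\qquad L(c,e)=e+\sum_{i\in c}v_i+\spn S.$$
Then $K(S\cup X)=\{e\in E:L(c,e)=0\text{ for some }c\subset X\}$. Fix a basis of $E$ once and for all. After ordering $T$ and choosing a basis of $V/\spn S$, we may regard $L$ as an $(m+s)\times(t+2m)$ binary matrix. This matrix determines the set of colours on the daisy. So, whatever $n$ and $r$ are, at most $2^{(m+s)(t+2m)}\le2^{6mt}$ sets of colours arise from such daisies. By Lemma \ref{lem:rainbow}, each has size at least $4N/5$.

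Weight each colour by the density of the $r$-sets that receive it, and apply Lemma \ref{lem:hit}. The $r$-sets of the chosen colours, together with the bad $r$-sets, meet every $(r,s,t)$-daisy. Hence
\begin{equation}\label{eq:first}
\tau(s,t)\le\frac2N+\frac{5(6mt+1)\ln2}{2N}\le\frac{11mt}{N}=\frac{11ms}{\binom{t-1}{s-1}}.
\end{equation}
We have $m=O(s\log(t/s))$. If $t\le4s^3$ then $\log(t/s)\le4\log s$, so (\ref{eq:first}) proves the theorem for $s\ge18$ and $t\le4s^3$. Only finitely many pairs have $s<18$ and $t\le4s^3$, and these are absorbed into the constant.

Suppose finally that $t>4s^3$, so that the minimum in the theorem is $\log s$. We reduce to the previous case, using the construction of Peji\'c \cite{pejic}. By Bertrand's postulate there is a prime $q$ with $t/(4s^2)<q\le t/(2s^2)$. Put $t_0=\lceil t/(q+1)\rceil$. Then $q>s$ and $s^2\le t_0\le4s^2$.

Let $\mathcal H\subset[n]^{(r)}$ have density at most $\tau(s,t_0)$ and meet every $(r,s,t_0)$-daisy. Label $[n]$ with independent uniform vectors of $\FF_q^{r-s+2}$, and let $\mathcal H'$ consist of the members of $\mathcal H$ whose labels lie in a hyperplane. A union bound over hyperplanes shows that each member is kept with probability at most $q^{2-s}/(q-1)\le2q^{1-s}$.

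The labels of the stem of an $(r,s,t)$-daisy lie in a subspace of codimension $2$. The $q+1$ hyperplanes through this subspace cover the whole space, so one of them contains the labels of $t_0$ elements of $T$. These elements and the stem form an $(r,s,t_0)$-daisy, which meets $\mathcal H$ and hence meets $\mathcal H'$. Thus $\tau(s,t)\le2q^{1-s}\tau(s,t_0)$.

For $1\le j\le s-1$ we have
$$\frac{t-j}{t_0-j}\le\frac{(q+1)t_0}{t_0-s}\le q\,\frac{s+1}{s-1}.$$
Multiplying these inequalities gives $\binom{t-1}{s-1}\le e^2q^{s-1}\binom{t_0-1}{s-1}$. Therefore
\[\binom{t-1}{s-1}\tau(s,t)\le2e^2\binom{t_0-1}{s-1}\tau(s,t_0)=O(s^2\log s).\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{thm:cube} and \ref{thm:edges}}
The exponents in both theorems could be read off from Theorem \ref{thm:general}, applied in each layer. It is simpler, and gives better bounds, to use one colouring on many layers at once, since a subcube whose top and bottom are good is then exactly rainbow.

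We identify the vertices of $Q_n$ with the subsets of $[n]$. A $d$-dimensional subcube is then a family $\{S\cup X:X\subset T\}$, where $S\cap T=\emptyset$ and $|T|=d$. Both bounds are trivial for $d=1$, so let $d\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:cube}.]
For $j\ge1$, let $\mathcal B_j$ be the family of sets $A$ with $jd\le|A|<(j+2)d$. Every subcube with $|S|\ge d$ lies inside some $\mathcal B_j$, namely the one with $jd\le|S|<(j+1)d$, and we assign it to that $j$. Every set lies in at most two of the $\mathcal B_j$. The sets of size less than $d$ meet all the other subcubes, and their density tends to $0$ as $n\to\infty$. So it is enough to find, for each $j$, a subfamily of $\mathcal B_j$ of relative density at most $20d^22^{-d}$ that meets every subcube assigned to $j$.

Take $\dim V=(j+3)d$ and $\dim E=4d$, so that $\dim(V/E)=(j-1)d$. By (\ref{eq:bad}), each member of $\mathcal B_j$ is bad with probability at most $2^{1-d}$. Fix vectors for which the proportion of bad members is at most this.

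Consider a subcube assigned to $j$ that has no bad vertex. Since $\spn S+E=V$, for each $i\in T$ we can choose $e_i\in E\cap(v_i+\spn S)$. Then $\spn{S\cup X}=\spn S+\operatorname{span}\{e_i:i\in X\}$, and intersecting with $E$ gives
\begin{equation}\label{eq:cube}
K(S\cup X)=K(S)+\operatorname{span}\{e_i:i\in X\}.
\end{equation}
As $S\cup T$ is good, the $e_i$ are independent modulo $\spn S$, and so modulo $K(S)$. Thus the $2^d$ colours in (\ref{eq:cube}) are distinct. Moreover $\dim K(S)=|S|-(j-1)d<2d$, so these colours are determined by a list of $3d$ vectors of $E$. Hence at most $R=2^{12d^2}$ sets of colours arise.

Weight each colour by the proportion of $\mathcal B_j$ that receives it, and apply Lemma \ref{lem:hit} with $N=2^d$. The bad sets and the sets of the chosen colours together meet every subcube assigned to $j$. Their relative density is at most
\[\frac{2+2(12d^2+1)\ln2}{2^d}\le\frac{20d^2}{2^d}.\qedhere\]
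\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edges}.]
We follow the previous proof. The edges that touch a set of size less than $d$ have density tending to $0$, and we take them all. For each $j$ we work with the edges that have both ends in $\mathcal B_j$, using the same $V$ and $E$. Fix vectors for which the proportion of these edges with a bad end is at most $2^{2-d}$, and take all such edges.

Colour each edge by the pair of colours of its ends. By (\ref{eq:cube}), a subcube assigned to $j$ that has no bad vertex receives $d2^{d-1}$ distinct edge colours, and at most $2^{12d^2}$ sets of edge colours arise. So Lemma \ref{lem:hit} gives a set of edges that contains an edge of every subcube assigned to $j$, with relative density at most
$$\frac4{2^d}+\frac{2(12d^2+1)\ln2}{d2^{d-1}}\le\frac{40d}{2^d}.$$
Each edge is counted for at most two values of $j$, and the theorem follows.
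\end{proof}

\section{Concluding remarks}
The main problem left open is the value of $\lim\pi(\D_r)$, which we now know to lie between $0.380959$ and $0.475$. We suspect that it is much nearer the lower end. The constant in Lemma \ref{lem:graph} can surely be lowered, but an inequality of that kind cannot close the gap. Indeed, take two disjoint balanced complete tripartite graphs, of measures $a$ and $1-a$, where $a(1-a)=(7-\sqrt{17})/16$. Their union has $\EE\,\Delta=\EE\,d^3$ and $\EE\,d=(1+\sqrt{17})/12=0.426\ldots$.

For the hypercube, $2^d\gamma_d$ is now known to lie between constant multiples of $\log d$ and $d^2$. The factor $d^2$ is the logarithm of the number of colour patterns on a subcube, so a substantial improvement would seem to need a choice of colours that does better than a random one. It would already be interesting to decide whether $2^d\gamma_d\ge d^{\,c}$ for some $c>0$ and all large $d$.

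Finally, Theorem \ref{thm:general} shows that
$$1\le\frac{\tau(s,t)}{1-\pi(K_t^{(s)})}=O(s^2\log s)\qquad\text{for }2\le s\le t/2.$$
Is this ratio bounded by an absolute constant?

\end{document}
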